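\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,a4,parskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\mF}{\mathcal F}
\newcommand{\mO}{\mathcal O}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{62 lines or Schur's quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every characteristic other than $2$ and $3$, a smooth quartic surface in $\PP^3$ either is projectively equivalent to Schur's quartic, which has 64 lines, or contains at most 62 lines. The new case is that of supersingular surfaces. As a key step, we show that 64 lines force the existence of a second quartic which is apolar to the given one on every line in $\PP^3$.
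\end{abstract}

\maketitle

\section{Introduction}

Rams and Sch\"utt \cite{RS} proved that a smooth quartic surface carries at most 64 lines outside characteristics $2$ and $3$, and they gave evidence that only one surface attains this bound. We confirm this expectation, and we show that the value 63 never occurs.

\begin{Theorem}\label{thm}
Let $k$ be a field of characteristic $p\geq0$, $p\neq2,3$. A geometrically smooth quartic surface in $\PP^3_k$ contains at most $62$ lines, unless it is projectively equivalent over $\bar k$ to Schur's quartic
\begin{equation}\label{eq:Schur}
x^4-xy^3=z^4-zw^3 .
\end{equation}
\end{Theorem}

The theorem also determines the fields over which the bound 64 is sharp.

\begin{Corollary}\label{cor}
For $k$ as above, there is a geometrically smooth quartic over $k$ with more than $62$ lines defined over $k$ if and only if $k$ contains a primitive $12$th root of unity.
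\end{Corollary}

The 64 lines on \eqref{eq:Schur} were found by Schur \cite{Schur}. Segre \cite{Segre} claimed that no smooth complex quartic has more, and his argument was repaired and extended to $p\geq5$ in \cite{RS}. Degtyarev, Itenberg and Sert\"oz \cite{DIS} then classified the complex quartics with more than 52 lines by a computer-aided study of lattices. In particular, they showed that all of them except Schur's have at most 60 lines. By lifting, the same restrictions hold for surfaces which are not supersingular \cite[Rem.~8.10]{D}.

A supersingular surface need not lift together with its lines, and new configurations do appear. For instance, in characteristic $5$ there is a K3 octic with 38 lines, while the complex maximum is 36 \cite{DR}. Degtyarev \cite{D} treated supersingular quartics for $p=2,3$. For $p\geq5$, the uniqueness of the quartic with 64 lines is sometimes attributed to the same paper (see the introduction of \cite{V}). However, \cite[Cor.~8.9]{D} states that a quartic \emph{whose lines have the same incidence graph as Schur's} is Schur's quartic. It does not exclude other graphs with 64 vertices, nor graphs with 63.

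Our proof is uniform in $p$ and uses neither lifting nor a computer. As in \cite{Segre}, \cite{RS} and \cite{BR}, the main tool is the flecnodal divisor of Salmon and Clebsch. We study the curve $R$ that remains after each line is removed from it once (Section~\ref{s:flec}), and combine this with a refinement of Segre's count of the lines meeting a plane (Section~\ref{s:planes}). This excludes 63 lines (Section~\ref{s:63}). If there are 64 lines, then $R$ is cut out by a quartic form, which satisfies a linear differential equation along every line in $\PP^3$ (Section~\ref{s:64}). We conclude by examining this equation at a singular point of $R$ (Section~\ref{s:sing}).

In view of \cite{DIS}, one would like to replace 62 by 60 in Theorem~\ref{thm}. We have not been able to do so: supersingular quartics with 61 or 62 lines are not ruled out here.

{\em Convention:} Except in the proof of Corollary~\ref{cor}, the field $k$ is algebraically closed of characteristic $p\neq2,3$.

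\section{Set-up}\label{s:set-up}

Let $S=\{f=0\}$ be a smooth quartic with hyperplane class $H$. Its plane sections are reduced. Let $N$ be the number of lines on $S$ and $D$ their sum. A plane is \emph{split} if it cuts $S$ in four lines. If these are concurrent, they form a \emph{star}.

The planes through a line $\ell\subset S$ cut out a fibration $|H-\ell|$ by cubic curves, and it restricts to a map $\ell\to\PP^1$ of degree $3$. Let $t(\ell)$ be the number of split planes through $\ell$. A line which forms a fibre together with an irreducible conic is called a \emph{single neighbour} of $\ell$, and $s(\ell)$ is the number of these. Let $v(\ell)$ be the number of other lines on $S$ meeting $\ell$. Since $e(S)=24$, we have
\[
v=3t+s,\qquad 3t+2s\leq24 .
\]
Thus $v\geq17$ implies $t\geq4$. We call $\ell$ \emph{free} if $t(\ell)=0$; then $v(\ell)\leq12$.

Following Segre, $\ell$ is \emph{of the second kind} if it meets the smooth fibres in inflection points, and \emph{of the first kind} otherwise. We collect the facts that we need from \cite{RS}.

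\begin{Proposition}[Rams--Sch\"utt]\label{RS}
\begin{enumerate}[\rm(a)]
\item We have $N\leq64$. If $N\geq63$, there is a split plane.
\item A line of the first kind has $v\leq18$. A line of the second kind has $t\geq4$ and $v\in\{12,15,16,18,19,20\}$.
\item Let $\ell$ be of the second kind with $v(\ell)\geq18$. In suitable coordinates, $\ell=\{x_3=x_4=0\}$ and
\[
f=x_3x_1^3+x_4x_2^3+x_1x_2\,h_2(x_3,x_4)+h_4(x_3,x_4).
\]
Moreover $t(\ell)=6$, and every conic in a fibre of $|H-\ell|$ is tangent to $\ell$.
\item If two lines as in {\rm(c)} meet, then $S$ is Schur's quartic.
\end{enumerate}
\end{Proposition}

For (a), see Theorem~1.2 and the proof of Lemma~5.5(a) in \cite{RS}. For (b) and (c), see Lemmas~3.1, 3.2, 4.5, 5.2 and Proposition~4.1 with its proof. Part (d) follows from Lemma~6.2.

In case (c), the automorphism $\operatorname{diag}(\varrho,\varrho^2,1,1)$, with $\varrho$ of order $3$, preserves each plane through $\ell$. In each split plane through $\ell$ it permutes the other three lines cyclically. Hence it acts freely on the lines disjoint from $\ell$. As observed in \cite[\S\S6, 7]{RS}, this gives
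\begin{equation}\label{eq:cong}
N\equiv1+v(\ell),\qquad v(m)\equiv1\pmod3
\end{equation}
for each single neighbour $m$ of $\ell$.

Finally, we put
\[
\Delta=16H-D,\qquad d(\ell)=\Delta.\ell=18-v(\ell),\qquad X=\sum_{\ell\subset S}d(\ell).
\]
Then $\Delta.H=64-N$ and $\Delta^2=16(64-N)-X$. For the four lines of a split plane,
\begin{equation}\label{eq:plane}
d(\ell_1)+d(\ell_2)+d(\ell_3)+d(\ell_4)=64-N .
\end{equation}

\section{The flecnodal divisor}\label{s:flec}

Near a point $P\in S$, write $S$ as a formal graph $z=\varphi(x,y)$, in affine coordinates centred at $P$ with tangent plane $z=0$. Consider the binary forms
\[
q=\sum_iq_i\xi^{2-i}\eta^i=(\xi\partial_x+\eta\partial_y)^2\varphi,\qquad
c=\sum_jc_j\xi^{3-j}\eta^j=(\xi\partial_x+\eta\partial_y)^3\varphi .
\]
A tangent line has contact of order at least $3$ if its direction is a root of $q$, and at least $4$ if it is also a root of $c$. Intrinsically, $q$ is a section of $\operatorname{Sym}^2\Omega_S(4)$, and $c$ is a section of $\operatorname{Sym}^3\Omega_S(4)$ defined modulo multiples of $q$. Since $K_S=0$, the resultant $\Res(q,c)$ is a section of $\mO_S(20)$. It is non-zero, because the general point of $S$ lies on no line with fourfold contact (\cite{Voloch}, \cite[Lemma~5.1]{RS}). Its divisor is the flecnodal divisor $\mF$. We put
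\[
R=\mF-D\in|4H+\Delta| .
\]

\begin{Definition}[Good lines]
A line $\ell\subset S$ is \emph{good} if it is of the first kind and $v(\ell)=18$.
\end{Definition}

For $\ell=\{y=z=0\}\subset S$, write $f\equiv yA+zB$ modulo $(y,z)^2$, with coprime cubic forms $A,B$ on $\ell$. Their multiples by linear forms span a four-dimensional space $V_\ell$ of binary quartics.

\begin{Lemma}[$R$ along a line]\label{lem:line}
\begin{enumerate}[\rm(a)]
\item A line is a component of $R$ if and only if it is of the second kind. In this case, $q$ vanishes at each point where $\ell\to\PP^1$ is totally ramified.
\item A good line $\ell$ belongs to no star and meets $R$ transversally in four points. The fourth powers of the linear forms defining these points span $V_\ell$.
\end{enumerate}
\end{Lemma}

That lines of the second kind are multiple in $\mF$ was stated in \cite{Segre} and proved in \cite{BR}.

\begin{proof}
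Let $P\in\ell$ and expand $\varphi=y\alpha(x)+y^2\beta(x)+y^3\gamma(x)+\dots$. Here $\alpha=-A/B$ is the map $\ell\to\PP^1$. Modulo $(q_0,c_0)^2$,
\[
\pm\Res(q,c)\equiv(q_0c_1-q_1c_0)(c_1q_2^2-c_2q_1q_2+c_3q_1^2).
\]
Therefore $\pm\Res(q,c)\equiv12\,y\,w\,e$ modulo $y^2$, where
\[
w=3\alpha''^2-2\alpha'\alpha''',\qquad e=\alpha''\beta^2-2\alpha'\beta\beta'+2\alpha'^2\gamma .
\]
Up to a unit, $w$ is the Wronskian of $V_\ell$, a section of $\mO_\ell(4)$. The vanishing orders of $V_\ell$ at $P$ are $(0,1,3,4)$ if $P$ is totally ramified, and otherwise $(0,1,2,3)$ or $(0,1,2,4)$. As $p\neq2,3$, the order of $w$ is $2$, $0$, $1$, respectively.

Up to a constant, $e$ is the resultant of $q/\eta$ and $c/\eta$ along $\ell$. At a general point of $\ell$, the root of $q/\eta$ is the tangent direction of the residual cubic. So $e=0$ if and only if $\ell$ is of the second kind. If $P$ is totally ramified and $q(P)\neq0$, then $\ord\alpha=3$ and $\beta(0)\neq0$, whence $\ord e=1$. This proves (a).

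Let $\ell$ be of the first kind, and let $\nu$ be the number of other lines through $P$. Then
\[
(R.\ell)_P=\ord w+(\ord e-\nu).
\]
We claim that $\ord e\geq\nu$, with strict inequality if $P$ is totally ramified. Another line through $P$ gives a common root of $q/\eta$ and $c/\eta$, so $e(0)=0$. Two such lines force $\alpha'(0)=\beta(0)=0$, so $\ord e\geq2$. If there are three, then $P$ is totally ramified, and $\alpha,\beta,\gamma$ have orders at least $3,2,1$, so $\ord e\geq5$. At any other totally ramified point, either $\beta(0)\neq0$, $\nu=0$ and $\ord e=1$, or $\beta(0)=0$ and $\ord e\geq3>\nu$. The claim follows.

For a good line, $R.\ell=4=\deg w$. Hence there is no totally ramified point, in particular no star, and $R|_\ell$ consists of the four points with vanishing orders $(0,1,2,4)$. The corresponding fourth powers lie in $V_\ell$ and are linearly independent.
\end{proof}

\begin{Lemma}[Reduced components]\label{lem:red}
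Assume that there is a split plane, and that each split plane contains at least three good lines. Then $S$ has no star, and each component of $\mF$ other than a line has multiplicity $1$.
\end{Lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:line}(b). By the same lemma, a multiple component $\Gamma$ of degree at least $2$ meets no good line. Each split plane therefore contains a line $m$ with $\Gamma.(H-m)=0$, that is, a line coplanar with $\Gamma$. Four split planes through a good line yield four such lines. They cannot all lie in the plane spanned by $\Gamma$.
\end{proof}

\begin{Lemma}[Genus of $R$]\label{lem:genus}
Assume that $\mF$ is reduced and $S$ has no star. Then $R^2\geq400-6N$, with equality if $R$ is smooth.
\end{Lemma}

\begin{proof}
We work on the fivefold of flags $(P,L)$, with $P$ a point on a line $L\subset\PP^3$, as in \cite[\S11.2]{EH}. Let $\sigma$ be the Pl\"ucker class. The canonical class is $-2H-3\sigma$, and
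\[
H\sigma^4=H^2\sigma^3=2,\qquad H^3\sigma^2=1,\qquad H^4=0 .
\]
The flags with fourfold contact form the zero scheme $\tilde\mF$ of a section of a bundle of principal parts, with Chern roots $4H+j(\sigma-2H)$ for $0\leq j\leq3$. As there is no star, $q$ and $c$ do not both vanish at any point. So $\tilde\mF$ maps finitely onto the support of $\mF$. It is thus a local complete intersection curve of class $8H\sigma(3\sigma^2+4H\sigma-4H^2)$, with dualising sheaf $\omega=2H+3\sigma$. We find
\[
H.\tilde\mF=\sigma.\tilde\mF=80,\qquad\chi(\mO_{\tilde\mF})=-200 .
\]
Since $\mF$ is reduced of degree $80$, the curve $\tilde\mF$ is reduced and birational to $\mF$. The lines on $S$ lift to $N$ disjoint smooth rational components, on which $\omega$ has degree $2$. By adjunction, each meets the union $\tilde R$ of the remaining components in a scheme of length $4$. Hence $\chi(\mO_{\tilde R})=3N-200$. Finally, $\tilde R\to R$ is finite and birational, so $-R^2/2=\chi(\mO_R)\leq\chi(\mO_{\tilde R})$, with equality if $R$ is smooth.
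\end{proof}

\begin{Lemma}[Multiplicities]\label{lem:mult}
Suppose that $q(P)=0$. If $c(P)$ is divisible by the square (resp.~cube) of a linear form, then $\mF$ has multiplicity at least $4$ (resp.~$5$) at $P$.
\end{Lemma}

\begin{proof}
Let the linear form be $\eta$. The orders of $(q_0,q_1,q_2;c_0,c_1,c_2,c_3)$ at $P$ are at least $(2,1,1;1,1,0,0)$, resp.~$(2,2,1;1,1,1,0)$. Each monomial of the resultant is a product of three $q_i$ and two $c_j$, with indices summing to $6$. In the first case, order $3$ would require an index sum of at least $7$. In the second case, at most three factors are $q_2$ or $c_3$, so the order is at least $8-3$.
\end{proof}

\section{Split planes}\label{s:planes}

Fix a split plane $\ell_1+\dots+\ell_4$. Every other line meets exactly one $\ell_i$. Let $T_i$ be the set of single neighbours of $\ell_i$, and $T$ the union of these sets. It contains the set $B$ of all free lines. We write $b=\#B$ and identify a set of lines with its sum.

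For a divisor $C$, let $C'$ be its projection to the orthogonal complement of $\ell_1,\dots,\ell_4$. Put $\langle C_1,C_2\rangle=-C_1'.C_2'$. By the Hodge index theorem, this form is positive semi-definite.

\begin{Lemma}[Single neighbours]\label{lem:T}
We have $\Delta'=-T'$. If $m\in T_i$ meets $\mu(m)$ other members of $T$, then
\begin{equation}\label{eq:T}
\langle T,m\rangle=d(m)-\frac{64-N-d(\ell_i)}3=2+\frac13\sum_{j\neq i}s(\ell_j)-\mu(m).
\end{equation}
Moreover $\langle B,B\rangle\leq2b+b^2/4$.
\end{Lemma}

\begin{proof}
The other three lines in a split plane through $\ell_i$ sum to $H-\ell_i$. Hence $D'=T'$ and $\Delta'=-T'$. For $m\in T_i$ we have $m'=m-(H-\ell_i)/3$, and computing $\Delta.m'$ gives the first equality in \eqref{eq:T}. For $n\in T_j$ we find $\langle m,n\rangle=-m.n$ if $i=j$, and $\langle m,n\rangle=\frac13-m.n$ otherwise. This gives the second equality. With $b_i=\#(B\cap T_i)$, it also gives $\langle B,B\rangle\leq2b+\frac13\sum_{i\neq j}b_ib_j\leq2b+b^2/4$.
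\end{proof}

\section{63 lines}\label{s:63}

\begin{Proposition}\label{prop:63}
No smooth quartic contains exactly $63$ lines.
\end{Proposition}

Throughout this section, assume that $N=63$. By \eqref{eq:cong}, a line of the second kind with $v\geq18$ has $v=20$.

\begin{Lemma}
Every line on $S$ has $v\leq18$.
\end{Lemma}

\begin{proof}
If a split plane contains a line with $v=20$, its other three lines are permuted by an automorphism. So \eqref{eq:plane} shows that the values of $v$ on a split plane are $(20,17,17,17)$ or $(17,18,18,18)$.

Suppose that $v(\ell_1)=20$, and let $m$ be a single neighbour of $\ell_1$. Since $v(m)\equiv1\pmod 3$, the line $m$ is free and $v(m)\leq10$. Apply \eqref{eq:T} to any split plane through $\ell_1$. Its other lines have $s\leq5$, so $d(m)\leq8-\mu(m)$. Thus $v(m)=10$ and $\mu(m)=0$.

Let $n\neq\ell_1$ be a line meeting $m$. It is disjoint from $\ell_1$, so it meets one of the other lines in each of the six split planes through $\ell_1$. These six lines are pairwise disjoint. As $\mu(m)=0$ for each plane, $n$ is a single neighbour of none of them. Hence $t(n)\geq6$ and, counting $m$, we get $v(n)\geq19$.

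So all ten lines meeting $m$ are as in Proposition~\ref{RS}(c). Each forms a fibre of $|H-m|$ together with a tangent conic. Ten fibres of type $III$ contradict $e(S)=24$.
\end{proof}

By \eqref{eq:plane} and Proposition~\ref{RS}(b), all lines are now of the first kind. Each split plane consists of three good lines and one line with $d=1$. By Lemmas~\ref{lem:line} and~\ref{lem:red}, we may apply Lemma~\ref{lem:genus}. It gives $88-X=R^2\geq22$, so $X\leq66$.

Let $n_i$ be the number of lines with $d=i$, and $M$ the number of split planes. Counting incidences gives $4n_1\leq M$ and $3M\leq6n_0$. Hence $n_1\leq21$.

\begin{Lemma}\label{lem:20}
There are no free lines, and $X=n_1=20$.
\end{Lemma}

\begin{proof}
Choose a split plane with $d(\ell_1)=1$. Then $\Delta-\Delta'=(H-\ell_1)/3$ has square $0$, so
\begin{equation}\label{eq:TT}
\langle T,T\rangle=-\Delta^2=X-16 .
\end{equation}
Put $Y=X-n_1\geq6b$; thus $b\leq11$. We have $\langle T,T\rangle\leq Y+5$, and $\langle T,B\rangle\geq Y-b/3$ by \eqref{eq:T}. The Cauchy--Schwarz inequality yields
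\[
\frac{(Y-b/3)^2}{Y+5}\leq2b+\frac{b^2}4 .
\]
The left side increases with $Y$, so the inequality also holds with $6b$ in place of $Y$. For $b>0$ it then reads $54b^2-679b+360\geq0$, which fails for $1\leq b\leq11$. Hence $b=0$ and $X=n_1\leq21$.

As $\Delta^2=16-X$, the number $X$ is even. If $X\leq18$, then $\Delta$ is effective by Riemann--Roch. Having degree $1$, it is then a line with $d=-2$, which is impossible.
\end{proof}

\subsection{Proof of Proposition \ref{prop:63}}
We have $n_0=43$ and $M\geq80$. Summing over the good lines gives $\sum s=18\cdot43-9M\leq54$, and therefore $\sum ts\leq5\cdot54<6M$. Since $3\mid s$ for good lines, there is a split plane with
\[
d(\ell_1)=1,\qquad s(\ell_1)\in\{2,5\},\qquad s(\ell_2)\in\{0,3\},\qquad s(\ell_3)=s(\ell_4)=0 .
\]
If $s(\ell_2)=0$, then \eqref{eq:T} gives $d=2$ on $T_1$, contradicting Lemma~\ref{lem:20}. So $s(\ell_2)=3$. With $s_1=s(\ell_1)$, equation \eqref{eq:T} says that
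\[
\mu=3-d\ \text{ on }T_1,\qquad\mu=(7+s_1)/3-d\ \text{ on }T_2 .
\]
Let $a_i$ be the number of lines in $T_i$ with $d=1$. Counting the intersections between $T_1$ and $T_2$ in two ways gives $3s_1-a_1=7+s_1-a_2$. By \eqref{eq:T} and \eqref{eq:TT}, $a_1+a_2-1=\langle T,T\rangle=4$. Hence $a_2=6-s_1$. As $a_2\leq3$, we conclude that $s_1=5$, $a_1=4$ and $a_2=1$.

Write $T_2=\{m_1,m_2,m_3\}$ with $d(m_3)=1$. The good line $r_0\in T_1$ meets all three $m_i$. The line $m_3$ misses exactly two lines $r_1,r_2\in T_1$. These have $d=1$ and meet both $m_1$ and $m_2$. The quadric through the skew lines $\ell_1,m_1,m_2$ therefore contains $\ell_2,r_0,r_1,r_2$, so it cuts $S$ in these seven lines and an eighth. The values of $d$ on the eight lines are non-negative and sum to $\Delta.2H=2$. But $d(\ell_1)=d(r_1)=d(r_2)=1$, a contradiction. \qed

\section{64 lines and an apolar quartic}\label{s:64}

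In this section and the next, we derive a contradiction from the following.

\begin{Assumption}\label{ass}
We have $N=64$, and $S$ is not Schur's quartic.
\end{Assumption}

By \eqref{eq:cong}, every line has $v\leq18$. By \eqref{eq:plane}, equality holds unless the line is free. Proposition~\ref{RS} now shows that the lines of the second kind are pairwise disjoint. Thus Lemma~\ref{lem:red} applies.

\begin{Lemma}[Complete intersection]\label{lem:ci}
Every line has $v=18$, and $R$ is cut out on $S$ by a quartic form $g$.
\end{Lemma}

\begin{proof}
The divisor $R$ has degree $16$ and intersects every line positively. It has at most eight components $\Gamma$ other than lines. These are reduced, so $\Gamma.R\geq\Gamma^2\geq-2$. Hence $64-X=R^2\geq-16$, that is, $X\leq80$.

By \eqref{eq:T}, $\langle T,T\rangle=\langle T,B\rangle=X$. The Cauchy--Schwarz inequality gives $6b\leq X\leq2b+b^2/4$. If $b>0$, then $b\geq16$ and $X\geq96$, a contradiction. So $X=0$ and $\Delta^2=\Delta.H=0$. Thus $\Delta$ is numerically trivial, hence trivial, and $R\in|4H|$.
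\end{proof}

Binary quartics carry the invariant pairing
\[
\Big[\sum a_it^i,\sum b_it^i\Big]=\sum_i(-1)^i\tbinom4i^{-1}a_ib_{4-i}.
\]
Pairing with the fourth power of a linear form amounts to evaluation at its zero. The rule $L\mapsto[f|_L,g|_L]$ defines a section $Q$ of $\mO(4)$ on the Grassmannian of lines. Likewise, the quadratic and cubic invariants of $f|_L$ define sections $I=[f,f]$ of $\mO(4)$ and $J$ of $\mO(6)$. Their common zeros are the lines on which $f$ has a root of multiplicity at least $3$.

\begin{Lemma}\label{lem:irr}
The form $q$ is irreducible over $k(S)$, and it vanishes at only finitely many points.
\end{Lemma}

\begin{proof}
Choose a split plane; it is not a star. Suppose that three of its lines pass through a point $P$. Then the discriminant of $q$ begins at $P$ with the Hessian of a separable binary cubic. This is a non-degenerate quadratic form, so the discriminant is not a square.

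Otherwise, three of the lines form a triangle whose vertices lie in the open set $U$ where $q$ is non-degenerate. If $q$ were reducible, its roots would form a trivial double cover of $U$. Each side would lift to one sheet, and adjacent sides to different sheets. This is impossible for a triangle.

A curve on which $q$ vanishes has multiplicity at least $3$ in $\mF$, so it is a line by Lemma~\ref{lem:red}. But along a line we have $q_1=2\alpha'\neq0$.
\end{proof}

\begin{Proposition}[Apolarity]\label{prop:apolar}
After adding a multiple of $f$ to $g$, we have $[f|_L,g|_L]=0$ for every line $L\subset\PP^3$.
\end{Proposition}

\begin{proof}
We first show that $Q$ vanishes to order at least $2$ at each line $\ell\subset S$. As $L$ moves away from $\ell$, the first-order variation of $f|_L$ lies in $V_\ell$. By Lemma~\ref{lem:line}, either $g|_\ell=0$, or $V_\ell$ is spanned by the fourth powers of the linear factors of $g|_\ell$. In both cases $[V_\ell,g|_\ell]=0$, as required.

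Restricted to the tangent lines of $S$, the section $Q$ gives a section $Q_S$ of $\operatorname{Sym}^4\Omega_S(8)$. Consider
\[
\Theta=\Res(q,Q_S)\in H^0(S,\mO_S(32)).
\]
Near a general point of a line $\ell$, the roots of $q$ define two families of tangent lines $L_1(P)$ and $L_2(P)$, with $L_1(P)=\ell$ for $P\in\ell$. Up to a unit, $\Theta=Q(L_1)Q(L_2)$. Hence $\Theta$ vanishes along $2D\in|32H|$.

It vanishes further. Indeed, if $L$ has fourfold contact with $S$ at a point of $R$, then $Q(L)=0$, since $g$ vanishes at that point. So $\Theta$ vanishes on each component of $R$ which is not a line. If a line is a component of $R$, then $Q(L_2)$ vanishes along it, so $\Theta$ has order at least $3$ there. As $R\neq0$, it follows that $\Theta=0$. By Lemma~\ref{lem:irr}, $q$ divides $Q_S$ away from finitely many points.

Let $\Pi$ be a general plane. It avoids these points. It contains no line with fourfold contact, since those lines form a family of dimension at most $1$. Thus the smooth plane quartic $S\cap\Pi$ has 24 distinct inflectional tangents, and $Q$ vanishes on all of them. In the dual plane, they form the transversal intersection of the curves $I=0$ and $J=0$, of degrees $4$ and $6$. By Max Noether's theorem, $Q=c_\Pi I$ on the lines of $\Pi$, for some constant $c_\Pi$. Two general planes share a line on which $I\neq0$, so $c_\Pi$ is independent of $\Pi$. We replace $g$ by $g-c_\Pi f$.
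\end{proof}

\section{Singular points of $R$}\label{s:sing}

We keep Assumption~\ref{ass} and take $g$ as in Proposition~\ref{prop:apolar}. In affine coordinates, that proposition states that
\begin{equation}\label{eq:ode}
\sum_{r=0}^4(-1)^r\,(\partial_v^rf)(u)\,(\partial_v^{4-r}g)(u)=0\qquad\text{for all }u,v\in k^3 .
\end{equation}
Let $P$ be a singular point of $R$. We may choose coordinates $x,y,z$ centred at $P$ such that
\[
f=z+\frac{f_2}{2}+\frac{f_3}{6}+\frac{f_4}{24},\qquad
g=\lambda z+\frac{g_2}{2}+\frac{g_3}{6}+\frac{g_4}{24},
\]
with $\lambda\in k$ and $f_i,g_i$ homogeneous of degree $i$. Moving the plane at infinity adds $(zh,\lambda zh)$ to $(f_2,g_2)$, where $h$ is an arbitrary linear form.

For forms $A,B$ of degrees $a,b\leq4$, identified with their polarisations, we use the transvectants
\[
(A,B)_n=\sum_r(-1)^r\tbinom nr\,A(v^{a-r},u^r)\,B(v^{b-n+r},u^{n-r}).
\]
We regard them as forms in $v=(x,y,z)$ depending on a vector $u$. For example, $(A,B)_1=A\,\partial_uB/b-B\,\partial_uA/a$. Sorting \eqref{eq:ode} by the degree in $u$ gives
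\begin{align}
f_2g_2&=z(g_3+\lambda f_3),\tag{E0}\\
(g_4+\lambda f_4,z)_1&=(f_3,g_2)_1-(f_2,g_3)_1,\tag{E1}\\
(f_3,g_3)_2&=(f_2,g_4)_2+(f_4,g_2)_2,\tag{E2}\\
(f_3,g_4)_3&=(f_4,g_3)_3,\tag{E3}\\
(f_4,g_4)_4&=0 .\tag{E4}
\end{align}
A bar will denote restriction to the tangent plane $z=0$. The equations restrict to this plane, where the left side of (E1) becomes zero. Taking $u=\partial_z$ in (E1), we also obtain
\begin{equation}\label{eq:normal}
\bar g_4+\lambda\bar f_4=\Big(\tfrac12f_3\,\partial_zg_2-\tfrac13g_2\,\partial_zf_3-\tfrac13f_2\,\partial_zg_3+\tfrac12g_3\,\partial_zf_2\Big)\Big|_{z=0}.
\end{equation}

We shall use the following properties of binary forms, valid for $p\neq2,3$. The symbol $\sim$ means equality up to a non-zero constant.
\begin{itemize}
\item For $u=\partial_x$, we have $(A,y^b)_n=(-1)^n\frac{(a-n)!}{a!}\,y^b\,\partial_x^nA$.
\item We have $(xy,A)_2=0$ if and only if $\partial_x\partial_yA=0$.
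\item A cubic $B$ satisfies $(B,B)_2=0$ if and only if it is a cube.
\item If $(A,B)_1=0$ for a non-zero quadratic $A$ and a non-zero cubic $B$, then $A\sim y^2$ and $B\sim y^3$ in suitable coordinates. Indeed, the multiplicities $i\leq2$ and $j\leq3$ of any point satisfy $3i=2j$ in $k$, hence in $\mathbb Z$.
\end{itemize}

Note that $\lambda$ and $g_2$ cannot both vanish. Otherwise (E0) and (E1) would give $g\sim z^4$, whereas $R$ is transversal to the good lines.

\begin{Lemma}[Flat points]\label{lem:flat}
The form $q$ does not vanish at any singular point of $R$.
\end{Lemma}

\begin{proof}
Suppose that $\bar f_2=0$. We may then assume that $f_2=0$, so that $g_3=-\lambda f_3$ and
\begin{equation}\label{eq:flat}
(f_4,g_2)_2=-\lambda(f_3,f_3)_2,\qquad(g_4-\lambda f_4,f_3)_3=0 .
\end{equation}
As there is no star, $\bar f_3\neq0$. As plane sections are reduced, no square of a linear form divides both $\bar f_3$ and $\bar f_4$.

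If $\bar g_2\neq0$, then (E1) gives $\bar g_2\sim y^2$ and $\bar f_3\sim y^3$. Now \eqref{eq:flat} yields $y^3\mid\bar f_4$, which is impossible. So $g_2=zm$ for a linear form $m$, and \eqref{eq:normal} becomes
\[
\bar g_4+\lambda\bar f_4=\bar m\bar f_3/2 .
\]
If $\lambda\neq0$, then \eqref{eq:flat} shows that $\bar f_3\sim y^3$ and $y^2\mid\bar g_4-\lambda\bar f_4$. Hence $y^2\mid\bar f_4$, again impossible. So $\lambda=0$, $g_3=0$ and $m\neq0$.

If $m\sim z$, then $(f_4,z^2)_2=0$ gives $\bar f_4=0$. The tangent plane is then split, and $g$ vanishes on it. This is impossible, as good lines are not components of $R$.

We may therefore take $m=y$. Evaluating $(f_4,yz)_2=0$ at $u=(1,0,0)$ gives $\partial_x^2f_4=0$. Evaluating it for $v$ in the plane $z=0$ and general $u$ in the plane $y=0$ gives even $\partial_x\bar f_4=0$. Thus $\bar f_4\in k\,y^4$, and $\bar f_3$ has degree at least $2$ in $x$. For $u=\partial_x$, the equation $(y\bar f_3,\bar f_3)_3=0$ reads
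\[
3\bar f_3\,\partial_x^3\bar f_3=\partial_x\bar f_3\,\partial_x^2\bar f_3 .
\]
This excludes degree $2$ in $x$, and in degree $3$ it forces $\bar f_3$ to be a cube. Then $\bar f_4\neq0$, so $\bar f_3$ and $\bar f_4$ are coprime, and no line on $S$ passes through $P$. By Lemma~\ref{lem:mult}, $R$ has multiplicity at least $5$ at $P$. However, $z=-\bar f_3/6+\dots$ on $S$, so $g|_S$ begins with the quartic term $(-\frac1{12}+\frac1{48})\,y\bar f_3\neq0$.
\end{proof}

\begin{Lemma}\label{lem:good}
All lines on $S$ are good, and $R$ is singular.
\end{Lemma}

\begin{proof}
By Proposition~\ref{RS}(c), a line of the second kind would have a totally ramified point $P$. There $q(P)=0$ by Lemma~\ref{lem:line}(a). The form $c(P)$ is divisible by $\eta^2$, and it is non-zero as there is no star. So at most two lines pass through $P$, while $\mF$ has multiplicity at least $4$ by Lemma~\ref{lem:mult}. Then $R$ is singular at $P$, contrary to Lemma~\ref{lem:flat}.

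Thus all lines are good, and $\mF$ is reduced. Since $R^2=64$ and $400-6N=16$, Lemma~\ref{lem:genus} shows that $R$ is singular.
\end{proof}

\subsection{Proof of the main result}
By Propositions~\ref{RS}(a) and~\ref{prop:63}, it remains to refute Assumption~\ref{ass}. Let $P$ be a singular point of $R$. By Lemma~\ref{lem:flat} we have $\bar f_2\neq0$, so (E0) gives
\[
g_2=zm,\qquad g_3=mf_2-\lambda f_3
\]
for a linear form $m$. We show that $\bar f_2,\bar f_3,\bar f_4$ have a common factor. Then a line on $S$ passes through $P$. This is absurd, because all lines are good and hence transversal to $R$.

$\boldsymbol{\lambda\neq0}$.
We may assume that $m=0$. By (E1), either $\bar f_3=0$, or $\bar f_2\sim y^2$ and $\bar f_3\sim y^3$. In both cases, each linear factor of $\bar f_2$ divides $\bar f_3$, and hence divides $\bar g_4+\lambda\bar f_4$ by \eqref{eq:normal}. Moreover, $(\bar f_2,\bar g_4)_2=0$ by (E2).

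If $\bar f_2\sim y^2$, it follows that $y$ divides $\bar g_4$ and $\bar f_4$. If $\bar f_2\sim xy$, then $\bar g_4=ax^4+a'y^4$ and $\lambda\bar f_4\equiv-\bar g_4$ modulo $xy$. Now (E4) gives $aa'=0$, so $x$ or $y$ divides $\bar f_4$.

$\boldsymbol{\lambda=0,\ \bar m=0}$.
Here $m\sim z$ and $\bar g_3=0$, and \eqref{eq:normal} gives $\bar g_4\sim\bar f_2^{\,2}$. By (E2), $(\bar f_2,\bar f_2^{\,2})_2=0$, so $\bar f_2\sim y^2$ and $\bar g_4\sim y^4$. Then (E3) and (E4) show that $y$ divides $\bar f_3$ and $\bar f_4$.

$\boldsymbol{\lambda=0,\ \bar m\neq0}$.
By (E1), we may take $\bar m=y$ and $\bar f_2\sim y^2$. Then \eqref{eq:normal} gives $\bar g_4\equiv y\bar f_3/2$ modulo $y^3$. For $u=\partial_x$, equation (E2) becomes
\[
\tfrac16\,y\,\partial_x^2\bar f_3=\tfrac1{12}\,\partial_x^2\bar g_4=\tfrac1{24}\,y\,\partial_x^2\bar f_3 .
\]
So $\bar f_3$ and $\bar g_4$ have degree at most $1$ in $x$. Hence $y\mid\bar f_3$ and $(\bar f_3,\bar g_4)_3=0$. Finally, (E3) gives $\partial_x^3\bar f_4=0$, so $y\mid\bar f_4$.

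This proves Theorem~\ref{thm}. \qed

\subsection{Proof of Corollary \ref{cor}}
Put $\phi=x^4-xy^3$. Sixteen lines on \eqref{eq:Schur} join a root of $\phi$ on the axis $z=w=0$ to a root on the axis $x=y=0$. The other 48 are the graphs of the linear maps preserving $\phi$. These maps form the group generated by
\[
\sqrt{-1},\qquad\begin{pmatrix}1&0\\0&\varrho\end{pmatrix},\qquad\frac1{\sqrt3}\begin{pmatrix}1&-1\\-2&-1\end{pmatrix}.
\]
So all 64 lines are defined over any field that contains a primitive 12th root of unity.

Conversely, suppose that $S$ has at least 63 lines defined over $k$. By Theorem~\ref{thm}, it becomes Schur's quartic over $\bar k$. The scheme of lines is \'etale, so the remaining line is also defined over $k$. Four lines through a root of $\phi$ have as cross-ratio a primitive sixth root of unity, which must therefore lie in $k$. The two axes are spanned by intersection points of lines, so they too are defined over $k$. Together with the graphs of $1$ and $\sqrt{-1}$, they form four lines in a ruling of a quadric, with cross-ratio $\sqrt{-1}$. Hence $\sqrt{-1}\in k$. \qed

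\end{document}
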